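\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lG}{\lambda_{\mathrm G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\gnorm}[1]{\lVert #1\rVert_{\mathrm G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

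\title{Sharp Gaussian Approximation for\\ Dense Fermionic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the Sachdev--Ye--Kitaev (SYK) model with $q$-Majorana interactions on $n$
modes, fermionic Gaussian states reach only an $O(n^{1/2-q/4})$ fraction of
the optimal energy. We study whether any Hamiltonian is worse, assuming
neither sparsity nor randomness. For every fixed even $q$ we prove the
following.
\begin{itemize}
\item First, every $q$-local Hamiltonian $H$ has a Gaussian state with
$|\langle H\rangle|\ge\Omega(n^{1/2-q/4})\norm H$. Thus SYK is a worst case
for the operator norm at every locality. For $q\equiv2\pmod 4$, the worst-case
Gaussian approximation ratio for the largest eigenvalue of strictly $q$-local
Hamiltonians is therefore $\Theta(n^{1/2-q/4})$, matching the upper bound of
Herasymenko, Stroeks, Helsen and Terhal.

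\item Second, every traceless $q$-local Hamiltonian has a Gaussian state with
$\langle H\rangle\ge\Omega(n^{-q/4})\norm H$. This inequality is tight when
$4$ divides $q$.

\item Finally, for traceless quartic Hamiltonians, Gaussian states approximate
the largest eigenvalue with ratio $\Omega(n^{-3/4}/\log n)$. This improves the
exponent in the $\Omega(1/(n\log n))$ guarantee of Bravyi, Gosset, K\"onig and
Temme.
\end{itemize}
The main ingredient is a bound on the norm of a Majorana polynomial of any
even degree by partition norms of its coefficients. It comes from splitting
the system into three noisy copies and taking the product state closest to an
eigenvector of a three-copy Hamiltonian. When $4$ divides $q$, the exact
exponent for the largest eigenvalue remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

Mean-field theory replaces the ground state of an interacting system by the
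best state in a tractable class. For spins the class is the product states,
and Lieb's theorem says that they reach a constant fraction of the largest
eigenvalue of any traceless two-local Hamiltonian~\cite{Lie73,BGKT19}. For
fermions the class is the Gaussian states, which underlie Hartree--Fock and BCS
theory. Here the fraction can tend to zero with the size of the system. This
paper concerns how fast it can do so.

Consider $n$ fermionic modes, with Majorana operators $c_1,\ldots,c_{2n}$. A
Hamiltonian is \emph{$q$-local} if it is a Hermitian combination of monomials
of even degree at most $q$. It is \emph{strictly $q$-local} if all these
degrees equal $q$. Write
\[
 \lG(H):=\max_{\rho\text{ Gaussian}}\Tr(\rho H),
 \qquad
 \gnorm H:=\max\{\lG(H),\lG(-H)\}.
\]
The \emph{Gaussian approximation ratio} of a nonzero traceless $H$ is
$\lG(H)/\lmax(H)$. Its two-sided version is $\gnorm H/\norm H$. Throughout, $q$
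is a fixed even integer.

\paragraph{Background.}
Bravyi, Gosset, K\"onig and Temme~\cite{BGKT19} began the worst-case study of
this ratio. They proved that it is $\Omega(1/(n\log n))$ for $q=4$ and left
open whether it is bounded below by a constant. The quartic SYK model, whose
coefficients are independent Gaussians, shows that it can be $O(n^{-1/2})$, by
work of Haldar, Tavakol and Scaffidi~\cite{HTS21} and of Hastings and
O'Donnell~\cite{HO22}. Herasymenko, Stroeks, Helsen and Terhal~\cite{HSHT23}
extended this to $O(n^{1/2-q/4})$ for all even $q\ge4$. Constant ratios are
known for sparse Hamiltonians~\cite{HSHT23,HPT23} and for certain classical
interactions~\cite{STH25}.

The closest work to ours is that of Parekh~\cite{Par26}. For strictly quartic
$H$ with coefficient vector $h$, he proves
\begin{equation}\label{eq:parekh}
 \lmax(H)\le\lG(H)+5\sqrt n\,\norm h_2 ,
\end{equation}
and he obtains ratio $\Omega(n^{-1/2})$ by adding a family of non-Gaussian
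states. His proof compares a top eigenvector with the Gaussian state of largest
overlap. Reuvers~\cite{Reu26} applies that comparison to polynomials of any
degree in pair operators, with an error proportional to the $\ell_1$ norm of
the coefficients.

We know of no earlier guarantee for arbitrary dense Hamiltonians with $q\ge6$,
and of no improvement on the exponent in~\cite{BGKT19} for Gaussian states. A
comparison through $\norm h_2$ alone loses too much: $\norm H$ can be of order
$n^{q/4}\norm h_2$, while $\gnorm H$ can be of order $n^{1-q/4}\norm h_2$.

\subsection{Our results and techniques}

All our guarantees rest on one new upper bound for the operator norm. Encode a
strictly $q$-local Hamiltonian by its coefficients, viewed as an alternating
form $h\in\Lambda^q\R^{2n}$, and denote the Hamiltonian by $\widehat h$.

\begin{theorem}[Partition bound]\label{thm:partition}
For every even $q\ge2$ and every $h\in\Lambda^q\R^{2n}$,
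\[
 \norm{\widehat h}\le C_q\max_{1\le m\le q/2} n^{m/2}
 \max_{\kappa_1,\ldots,\kappa_m}\ip{h}{\kappa_1\wedge\cdots\wedge\kappa_m}.
\]
The inner maximum is over homogeneous forms with $\norm{\kappa_b}_2=1$ whose
degrees are positive, even, and sum to $q$.
\end{theorem}

This is a fermionic counterpart of Lata{\l}a's upper bound for the moments of
Gaussian chaoses~\cite{Lat06}, taken at moment order $n$. Only blocks of even
size occur. For $q=4$ a bound of this type follows from~\eqref{eq:parekh}, so
the new cases are $q\ge6$.

The proof starts as the SYK certificate of~\cite{HO22} does, by bounding
$\norm{\widehat h}^2$ by $O(n)$ times a sum of squares of derivatives of
$\widehat h$. Squares of odd operators can be traded for squares of higher
derivatives, using anticommutation. The difficulty lies with even operators
$Q_r$, for which we prove an inequality of the form
\begin{equation}\label{eq:ws-intro}
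 \sum_r Q_r^2\;\preceq\;
 C_q\max_{u}\sum_r\langle Q_r\rangle_u^2
 +C_q\sum_r(\text{squares of derivatives of }Q_r).
\end{equation}
There is no loss in $n$ or in the number of operators.

To prove~\eqref{eq:ws-intro} we pass the system through a three-way beam
splitter. The three outputs agree on each $Q_r$ up to derivative terms. We then
take a three-copy Hamiltonian that penalizes disagreement, and we choose the
product state of maximum overlap with its top eigenvector. Second-order
optimality shows that the penalty is at least the variance of the $Q_r$ in that
product state. Extracting a spectral estimate from the first- and second-order
conditions at a maximizer is the argmax technique of Jeronimo, Wu and
Xu~\cite{JWX26a,JWX26b}, and maximum overlap with an eigenvector is also used
in~\cite{Par26,Reu26}. We maximize over arbitrary states of each copy. This
lets us vary the maximizer by operators of any degree, whereas the Gaussian
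family is preserved only by quadratic generators.

\paragraph{The operator norm.}
Our main result identifies the worst case at every locality.

\begin{theorem}[Sharp Gaussian approximation]\label{thm:main}
For every even $q\ge2$ there is $\alpha_q>0$ such that every $q$-local
Hamiltonian on $n$ modes satisfies
\[
 \gnorm H\ge \alpha_q\,n^{1/2-q/4}\,\norm H .
\]
If $q\equiv2\pmod4$ and $H$ is strictly $q$-local, then
$\lG(H)\ge \alpha_q\,n^{1/2-q/4}\,\lmax(H)$. Both bounds are optimal up to the
value of $\alpha_q$.
\end{theorem}

For example, the worst-case Gaussian approximation ratio of strictly $6$-local
Hamiltonians is $\Theta(1/n)$. To deduce the theorem from the partition bound,
we simulate each block $\kappa_b$ by covariance matrices, paying $\sqrt n$ for
every pair of indices after the first. This alone gives $n^{-q/4}$. The
remaining factor $\sqrt n$ comes from a dimension-free inequality for quartic
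forms, which follows from the noncommutative Grothendieck theorem.

\paragraph{The largest eigenvalue.}
Prescribing the sign of the energy costs at most a factor $O(\sqrt n)$.

\begin{theorem}[One-sided approximation]\label{thm:onesided}
For every even $q\ge 2$ there is $\alpha'_q>0$ such that every traceless
$q$-local Hamiltonian on $n$ modes satisfies
\[
 \lG(H)\ge \alpha'_q\,n^{-q/4}\,\norm H .
\]
When $4$ divides $q$, this inequality is optimal up to the value of
$\alpha'_q$.
\end{theorem}

The optimality claim concerns the comparison with $\norm H$. A comparison with
$\lmax(H)$ can be better, as our last result shows.

\paragraph{Quartic Hamiltonians.}
The case $q=4$ contains the Hamiltonians of electronic structure.

\begin{theorem}[Quartic approximation]\label{thm:quartic}
There is $\alpha>0$ such that every traceless $4$-local Hamiltonian on $n$
modes satisfies
\[
 \lG(H)\ge\frac{\alpha}{n^{3/4}\log(2n)}\,\lmax(H).
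\]
\end{theorem}

The algorithm of~\cite{BGKT19} finds a Gaussian state of energy
$\lG(H)/O(\log n)$ in randomized polynomial time. By
Theorem~\ref{thm:quartic}, its ratio is $\Omega(n^{-3/4}/\log^2 n)$. The gain
comes from a third-moment inequality for semidefinite certificates of small
Gaussian energy.

\subsection{Summary and future directions}

The worst-case Gaussian ratio is $\Theta(n^{1/2-q/4})$ for the operator norm
at every even $q$. It has the same order for the largest eigenvalue of strictly
$q$-local Hamiltonians when $q\equiv2\pmod4$. We do not determine the latter
ratio when $4$ divides $q$. It lies between $\Omega(n^{-q/4})$ and
$O(n^{1/2-q/4})$, and for $q=4$ between $\Omega(n^{-3/4}/\log n)$ and
$O(n^{-1/2})$. Our results for $q\ge6$ are existence statements, and it would
be interesting to know which ratios can be reached efficiently.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the algebra and states the results we quote.
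Section~\ref{sec:partition} proves the partition bound.
Sections~\ref{sec:norm}, \ref{sec:onesided} and~\ref{sec:quartic} prove
Theorems~\ref{thm:main}, \ref{thm:onesided} and~\ref{thm:quartic},
respectively. Two standard lemmas are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and exterior algebra}

Set $N=2n$, $k=q/2$ and $V=\R^N$. Constants $C_q$ depend only on $q$, constants
$C$ are absolute, and both may change from line to line. We write
$\norm{\cdot}$ for the operator norm and $\norm{\cdot}_{S_p}$ for the Schatten
norms. For a unit vector $u$ and a Hermitian $Q$, the mean and variance of $Q$
in $u$ are $\langle Q\rangle_u$ and $\Var_u(Q)$.

The exterior algebra $\Lambda V$ has the orthonormal basis
$e_S=e_{s_1}\wedge\cdots\wedge e_{s_d}$, where $S=\{s_1<\cdots<s_d\}$. Its
Euclidean norm is $\norm{\cdot}_2$. Forms are real unless we say otherwise, and
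$g_d$ is the degree-$d$ part of $g$. The contraction $\iota_\kappa$ is the
adjoint of $f\mapsto\kappa\wedge f$, extended linearly to complex forms. We
abbreviate $\iota_I=\iota_{e_I}$ and $\iota_i=\iota_{e_i}$. Even forms commute
with all forms.

We identify a $2$-form $M=\sum_{i<j}M_{ij}\,e_i\wedge e_j$ with its
antisymmetric matrix. In a suitable orthonormal basis it has the normal form
$M=\sum_l\lambda_l\,v_{2l-1}\wedge v_{2l}$. Hence
$\norm M=\max_l|\lambda_l|\le\norm M_2$. The symbol $e^M$ means the exponential
in $\Lambda V$.

\subsection{Majorana polynomials}

The Hermitian operators $c_1,\ldots,c_N$ act on $\cH=\C^{2^n}$ and satisfy
$c_ic_j+c_jc_i=2\delta_{ij}I$. Put $c_S=c_{s_1}\cdots c_{s_d}$ and
$c(f)=\sum_Sf_Sc_S$. The map $c$ is an isometry from complex forms onto
operators with the normalized trace inner product. It does not depend on the
orthonormal basis of $V$, so we may rotate coordinates freely. For real
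$f\in\Lambda^dV$ the operator
\[
 \widehat f:=\ii^{d(d-1)/2}c(f)
\]
is Hermitian. The phase is $\ii^l$ when $d=2l$. Extending linearly, the
$q$-local Hamiltonians are the operators $\widehat h$ with $h$ even and of
degree at most $q$. We will use
\begin{equation}\label{eq:clifford}
 c(\iota_Ie_S)=\mathbf 1_{I\subseteq S}\,c_I^*c_S,
 \qquad
 c_i\,c(f)=c(e_i\wedge f)+c(\iota_if).
\end{equation}

For a complex form $f$ and $z\in\R$, define, with $0^0=1$,
\[
 \Delta_I(f):=c(\iota_If)^*c(\iota_If)\succeq0,
 \qquad
 D_z(f):=\sum_{S,T}\overline{f_S}f_T\,z^{|S\cap T|}\,c_S^*c_T .
\]
If $f$ is real and homogeneous, then $\Delta_I(f)=(\widehat{\iota_If})^2$.

\begin{lemma}[Squares and derivatives]\label{lem:squares}
For every complex form $f$,
\begin{equation}\label{eq:Dz}
 D_z(f)=\sum_I(z-1)^{|I|}\Delta_I(f).
\end{equation}
If $f$ is odd and $c(f)$ is Hermitian, then
\begin{equation}\label{eq:odd}
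 c(f)^2\preceq\sum_{|I|\text{ odd}}\Delta_I(f).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:clifford},
$c(\iota_Ie_S)^*c(\iota_Ie_T)=\mathbf 1_{I\subseteq S\cap T}\,c_S^*c_T$.
The binomial theorem now gives~\eqref{eq:Dz}. If $c(f)$ is Hermitian, then
$\overline{f_S}c_S^*=f_Sc_S$ for all $S$, so $D_0(f)=c(f\wedge f)$. This
vanishes when $f$ is odd. Since $\Delta_\varnothing(f)=c(f)^2$, the case $z=0$
of~\eqref{eq:Dz} gives~\eqref{eq:odd}.
\end{proof}

\subsection{Gaussian states}

The covariance matrix of a state has entries $M_{ij}=\langle\ii c_ic_j\rangle$
for $i\ne j$ and zero diagonal. It always satisfies $\norm M\le1$. Each
$2$-form with $\norm M\le1$ is the covariance of a Gaussian state. That state
is a mixture of pure Gaussian states, and by Wick's theorem its energy is
$\langle\widehat h\rangle=\ip h{e^M}$; see~\cite{Bra05}. Therefore
\begin{equation}\label{eq:wick}
 \lG(\widehat h)=\max_{\norm M\le1}\ip h{e^M},
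 \qquad
 \gnorm{\widehat h}=\max_{\norm M\le1}|\ip h{e^M}|.
\end{equation}

\begin{fact}[SYK {\cite{HSHT23}}]\label{fact:syk}
Let $q\ge4$ be even, and let $h\in\Lambda^qV$ have independent centered
Gaussian coefficients of variance $\binom Nq^{-1}$. With probability
$1-e^{-\Omega(n)}$, we have $\lmax(\widehat h)=\Omega(\sqrt n)$ and
$\lG(\widehat h)=O(n^{1-q/4})$.
\end{fact}

\begin{fact}[Removing quadratic terms {\cite[Lemma~6]{BGKT19}}]\label{fact:lift}
For every traceless $4$-local $H$ on $n$ modes there is a strictly $4$-local
$H'$ on $n+1$ modes with $\lmax(H')=\lmax(H)$ and $\lG(H')\le\lG(H)$.
\end{fact}

\subsection{Two matrix inequalities}

\begin{fact}[Noncommutative Grothendieck inequality {\cite{Pis78,Haa85}}]
\label{fact:ncgt}
Let $\beta$ be a bilinear form on complex $N\times N$ matrices with
$|\beta(X,Y)|\le\norm X\norm Y$. There are density matrices
$\sigma_1,\ldots,\sigma_4$ such that, for all $X,Y$,
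\[
 |\beta(X,Y)|^2\le
 \bigl(\Tr\sigma_1X^*X+\Tr\sigma_2XX^*\bigr)
 \bigl(\Tr\sigma_3Y^*Y+\Tr\sigma_4YY^*\bigr).
\]
\end{fact}

\begin{fact}[Gaussian matrices {\cite{Tro12}}]\label{fact:tropp}
Let $X$ be a real antisymmetric $N\times N$ matrix with centered, jointly
Gaussian entries and $\E X^\top X\preceq I$. Then
$\Pr[\norm X\ge t]\le2Ne^{-t^2/2}$. In particular $\E\norm X^2\le C\log N$.
\end{fact}

\section{A partition bound for the operator norm}\label{sec:partition}

This section proves Theorem~\ref{thm:partition}. We begin with an inequality
for three copies of an arbitrary quantum system. A beam splitter carries it
back to one copy of the fermionic system, where it becomes~\eqref{eq:ws-intro}.
An induction on the number of derivatives completes the proof.

\subsection{Three copies and maximizer properties}

For an operator $X$ on $\cH$, let $X^{(a)}$ act as $X$ on the $a$-th factor of
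$\cH^{\otimes3}$.

\begin{lemma}[Disagreement controls variance]\label{lem:three}
Let $K,Q_1,\ldots,Q_R$ be Hermitian operators on $\cH$, and set
\[
 \mathbb K:=\sum_{a=1}^3K^{(a)}
 -\sum_{r=1}^R\;\sum_{1\le a<b\le3}\bigl(Q_r^{(a)}-Q_r^{(b)}\bigr)^2 .
\]
Then
\[
 \lmax(\mathbb K)\le
 3\max_{\norm u_2=1}\Bigl(\langle K\rangle_u-\sum_r\Var_u(Q_r)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be a top eigenvector of $\mathbb K$. Choose unit vectors
$u_1,u_2,u_3$ so that $U=u_1\otimes u_2\otimes u_3$ maximizes $|\ip U\Psi|$.
The maximum is positive, so we may rescale $\Psi$ to have $\ip U\Psi=1$. Define
$\ell(X):=\Real\ip{XU}\Psi$. Then $\ell(\mathbb K)=\lmax(\mathbb K)$.

\paragraph{Optimality conditions.}
Take any $\chi_a\perp u_a$. For real $t$, maximality gives
\[
 \Real\Bigl\langle\bigotimes_a(u_a+t\chi_a),\Psi\Bigr\rangle
 \le\prod_a\bigl(1+t^2\norm{\chi_a}_2^2\bigr)^{1/2}.
\]
Write the left side as $1+A_1t+A_2t^2+A_3t^3$. Letting $t\to0$ shows that
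\begin{equation}\label{eq:optimality}
 A_1=0,\qquad A_2\le\tfrac12\sum_a\norm{\chi_a}_2^2 .
\end{equation}
For Hermitian $X$, apply the first condition with
$\chi_a=(X-\langle X\rangle_{u_a})u_a$ and the other two vectors zero. It gives
$\ell(X^{(a)})=\langle X\rangle_{u_a}$.

\paragraph{The penalty.}
Fix $Q=Q_r$. Put $\mu_a=\langle Q\rangle_{u_a}$ and $\chi_a=(Q-\mu_a)u_a$, so
that $\norm{\chi_a}_2^2=\Var_{u_a}(Q)$. Expand each $Qu_a=\mu_au_a+\chi_a$. The
terms containing exactly one $\chi_a$ vanish by the first condition, which
leaves
\[
 \sum_{a<b}\ell\bigl(Q^{(a)}Q^{(b)}\bigr)=\sum_{a<b}\mu_a\mu_b+A_2 .
\]
Also $\ell((Q^2)^{(a)})=\mu_a^2+\Var_{u_a}(Q)$. The second condition
in~\eqref{eq:optimality} therefore yields
\[
 \sum_{a<b}\ell\bigl((Q^{(a)}-Q^{(b)})^2\bigr)
 =\sum_{a<b}(\mu_a-\mu_b)^2+2\sum_a\Var_{u_a}(Q)-2A_2
 \ge\sum_a\Var_{u_a}(Q).
\]
Summing over $r$, we obtain
$\ell(\mathbb K)\le\sum_a\bigl(\langle K\rangle_{u_a}-\sum_r\Var_{u_a}(Q_r)\bigr)$.
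\end{proof}

\subsection{Splitting the system}

The next map is the Heisenberg picture of a balanced fermionic beam splitter
with two maximally mixed auxiliary inputs.

\begin{lemma}[Beam splitter]\label{lem:split}
There is a positive unital linear map $\cE$ from operators on $\cH^{\otimes3}$
to operators on $\cH$ with the following property. If $f\in\Lambda^dV$ with $d$
even, $Q=\widehat f$ and $a\ne b$, then
\[
 \cE(Q^{(a)})=3^{-d/2}Q,\qquad
 \cE\bigl((Q^{(a)})^2\bigr)=3^{-d}D_3(f),\qquad
 \cE\bigl(Q^{(a)}Q^{(b)}\bigr)=3^{-d}D_0(f).
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the parity operator, a Hermitian unitary that anticommutes with
every $c_i$. The operators
\[
 c_{i,1}=c_i\otimes I\otimes I,\qquad
 c_{i,2}=\Pi\otimes c_i\otimes I,\qquad
 c_{i,3}=\Pi\otimes\Pi\otimes c_i
\]
form a Majorana system for the space $V\otimes\R^3$. For even $S$, the monomial
$c_{S,a}$ in the $a$-th family equals $(c_S)^{(a)}$.

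The operators $b_i=(c_{i,1}+c_{i,2}+c_{i,3})/\sqrt3$ satisfy the Majorana
relations. We identify the algebra they generate with the operators on $\cH$
through $b_i\mapsto c_i$. Let $\cE$ be the trace-preserving conditional
expectation onto this algebra. It is positive and unital, and it is the
orthogonal projection for the trace inner product. On forms it therefore acts
as the homomorphism of exterior algebras induced by
$e_i\otimes e_a\mapsto e_i/\sqrt3$. Hence, for $a\ne b$,
\[
 \cE(c_{S,a})=3^{-|S|/2}c_S,\qquad
 \cE(c_{S,a}^*c_{T,b})
 =3^{-(|S|+|T|)/2}\,\mathbf 1_{S\cap T=\varnothing}\,c_S^*c_T .
\]
These give the first and third identities. For the second, note that
$c_S^*c_T=\pm c_{S\triangle T}$ and $|S\triangle T|=2d-2|S\cap T|$.
\end{proof}

\begin{proposition}[Families of even operators]\label{prop:weakstrong}
Let $d$ be even, let $f_1,\ldots,f_R\in\Lambda^dV$, and put
$\mu^2=\max_{\norm u_2=1}\sum_r\langle\widehat{f_r}\rangle_u^2$. Then
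\[
 \sum_r\widehat{f_r}^{\,2}\preceq
 3^d\mu^2 I+2^{d+1}\sum_r\sum_{J\ne\varnothing}\Delta_J(f_r).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:three} with $Q_r=\widehat{f_r}$ and $K=\sum_rQ_r^2$. It
gives $\mathbb K\preceq3\mu^2I$. By Lemma~\ref{lem:split},
\[
 \cE(\mathbb K)=3^{1-d}\sum_r\bigl(2D_0(f_r)-D_3(f_r)\bigr).
\]
Since $\cE$ is positive and unital, \eqref{eq:Dz} shows that
\[
 \sum_r\sum_J\bigl(2(-1)^{|J|}-2^{|J|}\bigr)\Delta_J(f_r)\preceq3^d\mu^2I .
\]
The coefficient of $\Delta_\varnothing(f_r)=\widehat{f_r}^{\,2}$ is $1$. Every
other coefficient that occurs is at least $-2^{d+1}$.
\end{proof}

\subsection{Proof of the partition bound}

\begin{proposition}[Removing one block]\label{prop:block}
Let $h\in\Lambda^{2k}V$ with $k\ge1$. There are $j\in\{1,\ldots,k\}$ and
$\kappa\in\Lambda^{2j}V$ with $\norm\kappa_2=1$ such that
\[
 \norm{\widehat h}\le C_q\sqrt N\,\norm{\widehat{\iota_\kappa h}} .
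\]
\end{proposition}

\begin{proof}
We may assume $h\neq0$. For $1\le s\le q$ set
$a_s:=\norm{\sum_{|I|=s}\Delta_I(h)}$. For even $s$ set
\[
 \mu_s:=\max_{\norm u_2=1}
 \Bigl(\sum_{|I|=s}\langle\widehat{\iota_Ih}\rangle_u^2\Bigr)^{1/2}
 =\max_{\kappa\in\Lambda^sV,\ \norm\kappa_2=1}\norm{\widehat{\iota_\kappa h}} .
\]
The equality follows by writing the Euclidean norm as a maximum over $\kappa$.

We have $\iota_J\iota_Ih=\pm\iota_{I\cup J}h$ if $I$ and $J$ are disjoint, and
$\iota_J\iota_Ih=0$ otherwise. A set of size at most $q$ splits into such a
pair in at most $2^q$ ways. Consider the family $(\iota_Ih)_{|I|=s}$, whose
members have degree $q-s$. For odd $s$ we apply~\eqref{eq:odd} to each member,
multiplied by the phase that makes it Hermitian. For even $s$ we apply
Proposition~\ref{prop:weakstrong}. The results are
\[
 a_s\le C_q\sum_{s'>s}a_{s'}\quad(s\text{ odd}),\qquad
 a_s\le C_q\Bigl(\mu_s^2+\sum_{s'>s}a_{s'}\Bigr)\quad(s\text{ even}).
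\]
Downward induction from $s=q$ gives $a_1\le C_q\max_{1\le j\le k}\mu_{2j}^2$.

Finally, \eqref{eq:clifford} gives $q\,c(h)=\sum_ic_i\,c(\iota_ih)$. Each $c_i$
is unitary, so every unit vector $\psi$ satisfies
\[
 q\,|\langle\widehat h\rangle_\psi|
 \le\sum_i\norm{c(\iota_ih)\psi}_2\le\sqrt{Na_1}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Apply Proposition~\ref{prop:block} repeatedly until the degree reaches zero.
After $m\le k$ steps we have paid $C_qN^{m/2}$, and what remains is the scalar
$\iota_{\kappa_m}\cdots\iota_{\kappa_1}h=\ip h{\kappa_1\wedge\cdots\wedge\kappa_m}$.
Its sign can be absorbed into $\kappa_1$.
\end{proof}

\section{Gaussian approximation of the operator norm}\label{sec:norm}

This section proves Theorem~\ref{thm:main}. We replace the Gaussian energy by a
multilinear quantity, show that it controls the coefficient norm, and then
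induct on the degree using Proposition~\ref{prop:block}.

\subsection{Multilinear formulation}

For $g\in\Lambda^{2j}V$ with $j\ge1$, define
\[
 \gamma(g):=\max\bigl\{|\ip g{M_1\wedge\cdots\wedge M_j}|:
 M_1,\ldots,M_j\in\Lambda^2V,\ \norm{M_b}\le1\bigr\}.
\]
Contracting $g$ with a $2$-form of operator norm at most one cannot increase
$\gamma$. For $j=1$, the normal form shows that
\begin{equation}\label{eq:quadratic}
 \norm g_2\le\gamma(g)=\sum_l|\lambda_l|=\norm{\widehat g}.
\end{equation}
By Lemma~\ref{lem:polar}, every even form $h$ of degree at most $q$ satisfies
\begin{equation}\label{eq:polar}
 \gamma(h_{2j})\le C_q\gnorm{\widehat h}\qquad(1\le j\le k).
\end{equation}

\subsection{Bounding the coefficient norm}

\begin{lemma}[Quartic forms]\label{lem:four}
Every $g\in\Lambda^4V$ satisfies $\norm g_2\le32\,\gamma(g)$.
\end{lemma}

\begin{proof}
For complex matrices $X,Y$, let $\beta(X,Y)$ be the bilinear pairing of $g$
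with $\frac12(X-X^\top)\wedge\frac12(Y-Y^\top)$. Taking the antisymmetric part,
and then the real or imaginary part, does not increase the operator norm. Thus
$|\beta(X,Y)|\le4\gamma(g)\norm X\norm Y$.

Apply Fact~\ref{fact:ncgt} and let
$\rho=\frac14\Real(\sigma_1+\cdots+\sigma_4)$, where the real part is taken
entrywise. This is a real density matrix. For real $2$-forms $x,y$ we get
\[
 |\ip g{x\wedge y}|\le
 16\gamma(g)\,(\Tr\rho\,x^\top x)^{1/2}(\Tr\rho\,y^\top y)^{1/2}.
\]
Choose coordinates in which $\rho$ is diagonal with entries
$\rho_1\ge\cdots\ge\rho_N$. Then
$\Tr\rho\,x^\top x=\sum_{i<j}(\rho_i+\rho_j)x_{ij}^2$.

Fix $i<j$ and take
\[
 x=e_i\wedge e_j,\qquad
 y=\sum_{j<l<m}g_{ijlm}\,e_l\wedge e_m,\qquad
 w_{ij}=\norm y_2^2 .
\]
Then $\ip g{x\wedge y}=w_{ij}$. The ordering of the weights gives
$\Tr\rho\,x^\top x\le2\rho_i$ and $\Tr\rho\,y^\top y\le2\rho_jw_{ij}$. Hence
$w_{ij}\le(32\gamma(g))^2\rho_i\rho_j$. Sum over $i<j$ and use
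$\sum_i\rho_i=1$.
\end{proof}

\begin{lemma}[Higher degrees]\label{lem:coef}
If $j\ge2$ and $g\in\Lambda^{2j}V$, then
$\norm g_2\le32\,N^{j/2-1}\gamma(g)$.
\end{lemma}

\begin{proof}
The case $j=2$ is Lemma~\ref{lem:four}. For $j\ge3$, let
$J=\sum\pm\,e_a\wedge e_b$, where the sum runs over the edges of a uniformly
random perfect matching of $\{1,\ldots,N\}$ and the signs are independent and
uniform. Then $\norm J=1$, and
\[
 \E\norm{\iota_Jg}_2^2=\frac1{N-1}\sum_{|I|=2}\norm{\iota_Ig}_2^2
 \ge\frac{\norm g_2^2}{N}.
\]
So some $J$ satisfies $\norm g_2\le\sqrt N\norm{\iota_Jg}_2$. Since
$\gamma(\iota_Jg)\le\gamma(g)$, induction on $j$ completes the proof.
\end{proof}

\subsection{Proof of the approximation guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that every $h\in\Lambda^{2k}V$ with $k\ge1$ satisfies
\begin{equation}\label{eq:homog}
 \norm{\widehat h}\le C_qN^{(k-1)/2}\gamma(h).
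\end{equation}
For $k=1$ this is~\eqref{eq:quadratic}. Let $k\ge2$, and take $j$ and $\kappa$
from Proposition~\ref{prop:block}.

If $j=k$, then $\iota_\kappa h$ is a scalar of modulus at most $\norm h_2$.
Lemma~\ref{lem:coef} gives
\[
 \norm{\widehat h}\le C_q\sqrt N\,\norm h_2\le C_qN^{(k-1)/2}\gamma(h).
\]

Suppose that $j<k$. Given $M_1,\ldots,M_{k-j}$ of operator norm at most one,
put $g=\iota_{M_1\wedge\cdots\wedge M_{k-j}}h\in\Lambda^{2j}V$. By
\eqref{eq:quadratic} if $j=1$, and by Lemma~\ref{lem:coef} otherwise,
\[
 |\ip{\iota_\kappa h}{M_1\wedge\cdots\wedge M_{k-j}}|
 =|\ip g\kappa|\le\norm g_2\le32N^{(j-1)/2}\gamma(g).
\]
As $\gamma(g)\le\gamma(h)$, this shows that
$\gamma(\iota_\kappa h)\le32N^{(j-1)/2}\gamma(h)$. The induction hypothesis for
$\iota_\kappa h$ now gives
\[
 \norm{\widehat h}\le
 C_q\,N^{1/2}\,N^{(k-j-1)/2}\,N^{(j-1)/2}\,\gamma(h)
 =C_qN^{(k-1)/2}\gamma(h).
\]
This proves~\eqref{eq:homog}.

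Now let $H=\widehat h$ be any $q$-local Hamiltonian. Taking $M=0$
in~\eqref{eq:wick} gives $|h_0|\le\gnorm H$. Applying~\eqref{eq:homog}
and~\eqref{eq:polar} to the other homogeneous parts gives
$\norm H\le C_qN^{q/4-1/2}\gnorm H$.

If $H$ is strictly $q$-local and $k$ is odd, then $\ip h{e^M}$ is an odd
function of $M$. In that case $\lG(H)=\gnorm H$, and the second assertion
follows from $\lmax(H)\le\norm H$.

\paragraph{Tightness.}
For $q=2$ there is nothing to prove. For $q\ge4$, the SYK form $h$ has the same
law as $-h$. By Fact~\ref{fact:syk}, with high probability
$\gnorm{\widehat h}=O(n^{1-q/4})$ while $\lmax(\widehat h)=\Omega(\sqrt n)$.
\end{proof}

\section{Gaussian approximation of the largest eigenvalue}\label{sec:onesided}

This section proves Theorem~\ref{thm:onesided}. Polarization does not control
the sign of the energy. We use instead ensembles of Gaussian states on which
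every traceless even Hamiltonian has mean zero, so that any fluctuation of the
energy forces a positive value.

\subsection{Balanced ensembles}

\begin{definition}[Balanced form]
A finitely supported random $2$-form $X$ is \emph{balanced} if $\E\,e^X=1$. For
an even form $g$ and $r\ge0$, let
\[
 [g]_r:=\sup\bigl\{\E|\ip g{e^X}|:
 X\text{ is balanced and }\norm X\le r\text{ always}\bigr\}.
\]
\end{definition}

We have $[g]_0=|g_0|$. If $\widehat h$ is traceless and $X$ is balanced with
$\norm X\le1$, then $\ip h{e^X}$ has mean zero and is at most
$\lG(\widehat h)$. Therefore
\begin{equation}\label{eq:balanced}
 [h]_1\le2\lG(\widehat h).
\end{equation}
If $X$ is balanced and $X'$ is balanced conditionally on $X$, then $X+X'$ is
balanced. Moreover $\ip g{e^{X+X'}}=\ip{\iota_{e^X}g}{e^{X'}}$.

Fix $\delta=1/q$. For an orthonormal basis $v_1,\ldots,v_N$ and independent
uniform signs $\varepsilon_l$, the form
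\begin{equation}\label{eq:signs}
 X=\delta\sum_{l=1}^n\varepsilon_l\,v_{2l-1}\wedge v_{2l}
\end{equation}
has norm $\delta$. It is balanced, because
$e^X=\prod_l(1+\delta\varepsilon_l\,v_{2l-1}\wedge v_{2l})$.

\begin{lemma}[Detecting one homogeneous part]\label{lem:detect}
Let $g$ be even and of degree at most $q$, and let $1\le j\le k$. There is a
balanced $X$ with $\norm X\le2\delta$ and
\[
 \norm{g_{2j}}_2\le C_qN^{(j-1)/2}\,\E|\ip g{e^X}| .
\]
\end{lemma}

\begin{proof}
First let $j=1$. Take $X$ as in~\eqref{eq:signs}, in a basis that puts $g_2$ in
normal form with coefficients $\lambda_l$. Then $\ip g{e^X}$ is a multilinear
polynomial of degree at most $k$ in the signs, and its linear coefficients are
$\delta\lambda_l$. Lemma~\ref{lem:bonami} gives
\begin{equation}\label{eq:detect2}
 \E|\ip g{e^X}|\ge3^{-k}\delta\norm{g_2}_2,
 \qquad \norm X=\delta .
\end{equation}

Now let $j\ge2$, and assume $g_{2j}\ne0$. A given set of $2j-2$ coordinates is
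a union of edges of a uniformly random perfect matching with probability at
least $N^{1-j}$. Hence some matching satisfies
\[
 \sum_I\norm{\iota_Ig_{2j}}_2^2\ge N^{1-j}\norm{g_{2j}}_2^2 ,
\]
where $I$ ranges over the unions of $j-1$ of its edges. Let $X'$ be the
form~\eqref{eq:signs} for this matching. Then $F=(\iota_{e^{X'}}g)_2$ is a
$\Lambda^2V$-valued multilinear polynomial of degree at most $k$ in the signs.
Its coefficients of degree $j-1$ are $\pm\delta^{j-1}\iota_Ig_{2j}$. By
Lemma~\ref{lem:bonami},
\[
 \E\norm F_2\ge3^{-k}\delta^{j-1}N^{-(j-1)/2}\norm{g_{2j}}_2 .
\]
For each value of $X'$, choose $X''$ by applying~\eqref{eq:detect2} to
$\iota_{e^{X'}}g$. Then $X=X'+X''$ has the required properties.
\end{proof}

\subsection{Proof of the approximation guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
Let $g$ be even and of degree at most $q$, and let $\kappa\in\Lambda^{2j}V$
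have $\norm\kappa_2=1$, where $1\le j\le k$. For each $2$-form $M$, apply
Lemma~\ref{lem:detect} to $\iota_{e^M}g$. We obtain a balanced $X_M$ of norm at
most $2\delta$ with
\[
 |\ip{\iota_\kappa g}{e^M}|=|\ip{\iota_{e^M}g}\kappa|
 \le C_qN^{(j-1)/2}\,\E|\ip g{e^{M+X_M}}| .
\]
Averaging over a balanced $M$ of norm at most $r$ gives
\begin{equation}\label{eq:step}
 [\iota_\kappa g]_r\le C_qN^{(j-1)/2}[g]_{r+2\delta}.
\end{equation}

Let $H=\widehat h$ be traceless, and fix $1\le l\le k$ with $h_{2l}\neq0$. By
Theorem~\ref{thm:partition}, there are $m\le l$ unit forms $\kappa_b$ of
positive even degrees summing to $2l$ such that
\[
 \norm{\widehat{h_{2l}}}\le
 C_qN^{m/2}\,[\iota_{\kappa_m}\cdots\iota_{\kappa_1}h]_0 .
\]
Applying~\eqref{eq:step} $m$ times bounds the last factor by
$C_qN^{(l-m)/2}[h]_{2m\delta}$. Since $2m\delta\le1$, \eqref{eq:balanced} gives
$\norm{\widehat{h_{2l}}}\le C_qN^{l/2}\lG(H)$. Summing over $l$ proves the
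inequality.

\paragraph{Tightness.}
Let $k$ be even and $Z=\sum_{l=1}^n\ii c_{2l-1}c_{2l}$. In the maximally mixed
state $Z$ is a sum of $n$ independent signs, so
$z:=2^{-n}\Tr Z^k\le(kn)^{k/2}$. The Hamiltonian $H=zI-Z^k$ is traceless and
$q$-local. It satisfies $\lG(H)\le z$ and $\norm H\ge n^k-z$.
\end{proof}

\section{Quartic Hamiltonians}\label{sec:quartic}

This section proves Theorem~\ref{thm:quartic}. We first prove a version
of~\eqref{eq:parekh} that accounts for modes of unequal weight. We then bound
its error term using a semidefinite certificate for the Gaussian energy.

\subsection{A weighted eigenvalue bound}

\begin{proposition}\label{prop:weighted}
If $h=\sum_{a=1}^Ne_a\wedge t_a$ with $t_a\in\Lambda^3V$, then
\[
 \lmax(\widehat h)\le9\lG(\widehat h)+66\sum_a\norm{t_a}_2 .
\]
\end{proposition}

\begin{proof}
Put $s=\sum_a\norm{t_a}_2$, and discard the indices with $t_a=0$. Fix a unit
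vector $u\in\cH$ with covariance $M$. Let $f_a=\ii\,t_a-\iota_Mt_a$. This form
is odd and $Y_a=c(f_a)$ is Hermitian. Its first derivatives are centered in
$u$:
\[
 c(\iota_if_a)=\widehat{\iota_it_a}-\langle\widehat{\iota_it_a}\rangle_u I .
\]
With $V_a:=\sum_i\Var_u(\widehat{\iota_it_a})$, inequality~\eqref{eq:odd} gives
$\norm{Y_au}_2^2\le V_a+\norm{t_a}_2^2$.

By~\eqref{eq:clifford} and the identity $\iota_a(M\wedge M)=2M\wedge\iota_aM$,
\[
 \ip u{\ii c_aY_au}
 =\langle\widehat{e_a\wedge t_a}\rangle_u-\ip{e_a\wedge\iota_Mt_a}M
 =\langle\widehat{e_a\wedge t_a}\rangle_u-\ip{e_a\wedge t_a}{e^M}.
\]
The left side has modulus at most
\[
 \norm{Y_au}_2\le\norm{t_a}_2+\sqrt{V_a}
 \le\tfrac54\norm{t_a}_2+V_a/\norm{t_a}_2 .
\]
Define $Q_{a,i}=\norm{t_a}_2^{-1/2}\,\widehat{\iota_it_a}$, which does not
depend on $u$. Summing over $a$, we find that every $u$ satisfies
\[
 \langle\widehat h\rangle_u-\sum_{a,i}\Var_u(Q_{a,i})
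 \le\lG(\widehat h)+\tfrac54s .
\]
Lemma~\ref{lem:three}, with $K=\widehat h$ and the family $(Q_{a,i})$, gives
$\mathbb K\preceq(3\lG(\widehat h)+\frac{15}4s)I$.

It remains to apply $\cE$. A $2$-form $A$ has
$\sum_{|I|=1}\Delta_I(A)=2\norm A_2^2I$ and
$\sum_{|I|=2}\Delta_I(A)=\norm A_2^2I$. By Lemma~\ref{lem:split}
and~\eqref{eq:Dz}, for any two distinct copies $b,b'$,
\[
 \cE\bigl((\widehat A^{(b)}-\widehat A^{(b')})^2\bigr)
 =\tfrac29\bigl(D_3(A)-D_0(A)\bigr)=2\norm A_2^2I .
\]
Since $\sum_i\norm{\iota_it_a}_2^2=3\norm{t_a}_2^2$, we get
$\cE(\mathbb K)=\frac13\widehat h-18sI$. The claim follows.
\end{proof}

\subsection{The semidefinite certificate}

To $h\in\Lambda^4V$ associate the symmetric matrix $T$ indexed by pairs $i<j$
and $l<m$, with entries $T_{ij,lm}=h_{ijlm}$. Here the coefficients of $h$ are
extended antisymmetrically. The diagonal of $T$ is zero, and
$\ip x{Tx}=\ip h{x\wedge x}$ for every $2$-form $x$. The following lemma is the
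dual form of the Gaussian rounding used in~\cite{BGKT19}.

\begin{lemma}[Certificate]\label{lem:sdp}
There is a real matrix $\rho\succeq0$ with
$\Tr\rho\le C\lG(\widehat h)\log N$ such that
$\ip x{Tx}\le\Tr\rho\,x^\top x$ for all $x\in\Lambda^2V$.
\end{lemma}

\begin{proof}
Maximize $\E\ip X{TX}$ over centered Gaussian $2$-forms $X$ with
$\E X^\top X\preceq I$. This is a strictly feasible semidefinite program in the
covariance of $X$. Its dual minimizes $\Tr\rho$ over the matrices $\rho\succeq0$
that satisfy the stated inequality for all $x$. By homogeneity
and~\eqref{eq:wick}, $\ip X{TX}\le2\lG(\widehat h)\norm X^2$.
Fact~\ref{fact:tropp} bounds the primal value, and strong duality gives $\rho$.
\end{proof}

The next lemma limits how large such a certificate can be. Its proof parallels
the use of triangle counts to bound the eigenvalues of dense graphs; see, for
example, \cite{RST23}.

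\begin{lemma}[Third moment]\label{lem:cubic}
Let $T$ be the matrix of a $4$-form $h$ on $\R^d$. If $P=I-T\succeq0$, then
$\norm P_{S_3}\le4d$.
\end{lemma}

\begin{proof}
Write $P$ as a sum of rank-one positive matrices. This gives real antisymmetric
matrices $X_r$ such that, for all $i,j,l,m$,
\[
 \sum_r(X_r)_{ij}(X_r)_{lm}
 =\delta_{il}\delta_{jm}-\delta_{im}\delta_{jl}-h_{ijlm}.
\]
Let $R=\sum_rX_r\otimes X_r$. The display is the entry of $R$ in row $(i,l)$
and column $(j,m)$, and $-h_{ijlm}=h_{iljm}$. Put $\Omega=\sum_ie_i\otimes e_i$.
On symmetric tensors $R$ acts as $\Omega\Omega^\top-I$, with one eigenvalue
$d-1$ and all others $-1$. On antisymmetric tensors it acts as $I+2T=3I-2P$.
Therefore
\[
 0\le\sum_{r,r',r''}\bigl(\Tr X_rX_{r'}X_{r''}\bigr)^2
 =\Tr R^3\le d^3-\Tr(2P-3I)^3 .
\]
For $p\ge0$ we have $p^3\le(2p-3)^3+54$, as one sees by treating $p\ge3$ and
$p<3$ separately. Hence $\Tr P^3\le d^3+54\binom d2\le28d^3$.
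\end{proof}

\subsection{Proof of the approximation guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
By Fact~\ref{fact:lift} we may assume that $H=\widehat h$ with
$0\ne h\in\Lambda^4V$. Take $\rho$ from Lemma~\ref{lem:sdp}. It is nonzero,
since $T\preceq0$ and $\Tr T=0$ would force $h=0$. Rescale $h$ so that
$\Tr\rho=1$. Choose coordinates in which $\rho$ is diagonal with nonincreasing
entries, so that $\rho_i\le1/i$. Define
\[
 t_i:=\sum_{i<j<l<m}h_{ijlm}\,e_j\wedge e_l\wedge e_m ,
\]
where the sum is over $j,l,m$. Then $h=\sum_ie_i\wedge t_i$. We will prove that
\begin{equation}\label{eq:goal}
 \sum_i\norm{t_i}_2\le CN^{3/4}.
\end{equation}
Because $1=\Tr\rho\le C\lG(H)\log N$, the theorem then follows from
Proposition~\ref{prop:weighted}.

\paragraph{Principal submatrices.}
Let $L$ be diagonal with entries $\rho_i+\rho_j$, and put $P=L-T\succeq0$. For
a set $\mathcal R$ of pairs, let $P_{\mathcal R}$ be the corresponding
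principal submatrix. On the pairs contained in an interval $[a,d]$ of indices,
we have $0\preceq P\preceq\frac2aI-T$. Apply Lemma~\ref{lem:cubic} to the
restriction of $\frac a2h$ to these indices. It shows that
\begin{equation}\label{eq:interval}
 \norm{P_{\mathcal R}}_{S_3}\le8d/a
 \qquad\text{if all pairs of $\mathcal R$ lie in $[a,d]$.}
\end{equation}

\paragraph{Dyadic blocks.}
Let $a\le b\le N$ be powers of two. Let $w_{a,b}$ be the sum of $h_{ijlm}^2$
over $i<j<l<m$ with $a\le i<2a$ and $b\le l<2b$. These coefficients are, up to
sign, entries of the submatrix of $P$ with rows and columns
\[
 \mathcal R=\{(i,j):a\le i<2a,\ i<j<2b\},\qquad
 \mathcal C=\{(l,m):b\le l<m\},
\]
where all indices are at most $N$. Write $P=B^\top B$, and let $B_{\mathcal R}$
and $B_{\mathcal C}$ consist of the corresponding columns of $B$. H\"older's
inequality gives
\[
 w_{a,b}\le
 \Tr\bigl(B_{\mathcal R}B_{\mathcal R}^\top B_{\mathcal C}B_{\mathcal C}^\top\bigr)
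 \le\norm{P_{\mathcal R}}_{S_{3/2}}\norm{P_{\mathcal C}}_{S_3}.
\]
The set $\mathcal R$ has at most $2ab$ elements, so
$\Tr P_{\mathcal R}\le4b$. By~\eqref{eq:interval},
$\norm{P_{\mathcal R}}_{S_3}\le16b/a$ and $\norm{P_{\mathcal C}}_{S_3}\le8N/b$.
Interpolation gives
\[
 \norm{P_{\mathcal R}}_{S_{3/2}}
 \le(\Tr P_{\mathcal R})^{1/2}\norm{P_{\mathcal R}}_{S_3}^{1/2}\le8b/\sqrt a .
\]
Thus $w_{a,b}\le64N/\sqrt a$.

\paragraph{Summing the blocks.}
For each $a$ there are at most $\log_2(2N/a)$ choices of $b$. By
Cauchy--Schwarz,
\[
 \sum_{a\le i<2a}\norm{t_i}_2
 \le\Bigl(a\sum_bw_{a,b}\Bigr)^{1/2}
 \le8N^{3/4}\Bigl(\frac aN\Bigr)^{1/4}\sqrt{\log_2(2N/a)} .
\]
Summing over the powers of two $a\le N$ proves~\eqref{eq:goal}.
\end{proof}

\appendix
\section{Auxiliary lemmas}

\begin{lemma}[Polarization]\label{lem:polar}
If $h$ is even and of degree at most $q$, then
$\gamma(h_{2j})\le C_q\gnorm{\widehat h}$ for $1\le j\le k$.
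\end{lemma}

\begin{proof}
Let $\norm M\le1$. The polynomial $t\mapsto\ip h{e^{tM}}$ has degree at most
$k$ and is bounded by $\gnorm{\widehat h}$ on $[-1,1]$. Its coefficients
$\ip{h_{2j}}{M^{\wedge j}}/j!$ are therefore at most $C_q\gnorm{\widehat h}$ in
modulus. For independent uniform signs $\varepsilon_b$,
\[
 M_1\wedge\cdots\wedge M_j=\frac{j^j}{j!}\,
 \E\Bigl[\varepsilon_1\cdots\varepsilon_j
 \Bigl(\frac1j\sum_b\varepsilon_bM_b\Bigr)^{\wedge j}\Bigr].
\]
If every $\norm{M_b}\le1$, then the inner average also has norm at most one.
Pairing with $h_{2j}$ proves the lemma.
\end{proof}

\begin{lemma}[First and second moments]\label{lem:bonami}
Let $F(\varepsilon)=\sum_{|S|\le k}F_S\prod_{l\in S}\varepsilon_l$, where the
$F_S$ lie in a Euclidean space and the signs are independent and uniform. Then
$\E\norm F_2\ge3^{-k}\bigl(\sum_S\norm{F_S}_2^2\bigr)^{1/2}$.
\end{lemma}

\begin{proof}
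Bonami's lemma~\cite[Chapter~9]{OD14} states that $\E p^4\le9^k(\E p^2)^2$ for
every real multilinear polynomial $p$ of degree at most $k$ in the signs. Apply
it to each coordinate of $F$ and use Cauchy--Schwarz. This gives
$\E\norm F_2^4\le9^k(\E\norm F_2^2)^2$. By H\"older's inequality,
\[
 \E\norm F_2^2\le(\E\norm F_2)^{2/3}(\E\norm F_2^4)^{1/3}.
\]
Combine the two bounds and use $\E\norm F_2^2=\sum_S\norm{F_S}_2^2$.
\end{proof}

\end{document}
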